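\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\bf\underline{#1}}}

\begin{document}

\title{On a problem of Erd\H{o}s, Fajtlowicz and Staton:\\ induced subgraphs with almost all degrees equal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s, Fajtlowicz and Staton conjectured that every $n$-vertex graph has a regular induced subgraph on $\omega(\log n)$ vertices.
We prove this up to a vanishing proportion of exceptional vertices: every $n$-vertex graph has an induced subgraph on $\omega(\log n)$ vertices, all but $o(\log n)$ of which have exactly the same degree.
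The key step uses the polynomial Freiman--Ruzsa theorem to show that parity is the only congruence that obstructs the adjustment of degrees.
\end{abstract}

\section{Introduction}
By the pigeonhole principle, some degree is repeated in every graph with at least two vertices, and in general no degree occurs three times.
Erd\H{o}s asked in several ways how much more can be forced.
One way is to impose structure on the repeated pair.
Answering a question of Erd\H{o}s and Hajnal, Chen and Ma \cite{CM} determined how many edges force two vertices of equal degree to be joined by a path of length three.
Their result has since been extended to small orders \cite{LZ} and to every fixed length \cite{ZWL,CLZ}.
Another way is to pass to an induced subgraph and ask for many equal degrees.
For fixed $k$, deleting boundedly many vertices from a large graph produces $k$ vertices of equal degree \cite{CSY}.
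The central question in this direction asks for all degrees to be equal.

\begin{problem}[Erd\H{o}s--Fajtlowicz--Staton, \cite{E92}]\label{prob:EFS}
Does every $n$-vertex graph contain a regular induced subgraph on $\omega(\log n)$ vertices?
\end{problem}

A positive answer is conjectured; see the survey \cite{CFS}.
Cliques and independent sets are regular, so Ramsey's theorem gives order $\frac12\log n$, and no published lower bound improves on this by more than a constant factor.
The best upper bounds have order $\sqrt n$ \cite{DM,Levy}.
Alon, Krivelevich and Sudakov \cite{AKS} found induced subgraphs of polynomial order whose maximum and minimum degrees are within a factor $1+\eps$.
In such a subgraph, however, each individual degree may be shared by a vanishing proportion of the vertices.

Our main result passes the Ramsey bound with exact equality of almost all degrees.

\begin{theorem}\label{thm:main}
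For every $K\ge 1$ there is $n_0$ such that every graph on $n\ge n_0$ vertices has an induced subgraph $H$ on at least $K\log n$ vertices in which all but at most $\frac{1}{K}\log n$ vertices have the same degree.
\end{theorem}

Letting $K$ grow slowly gives the statement in the abstract.
To our knowledge, a superlogarithmic order was not previously known even if one asks only that $99\%$ of the degrees be equal.
We do not remove the exceptional vertices, so Problem~\ref{prob:EFS} itself remains open.

We equalize the degrees of a large set of vertices by exchanging the members of a much smaller set.
The danger is that all available exchanges preserve the degrees modulo some integer $q$.
For $q=2$ this really happens, and we deal with it by a theorem of Gallai.
Our second result shows that it does not happen for any $q\ge3$.

To state it, let $G$ have $N$ vertices and let $0<\rho\le 1/10$.
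A vertex $v$ is \emph{exceptional} for a set $W\subseteq V(G)$ if $|W\cap N(v)|<\rho|W|$ or $|W\setminus N(v)|<\rho|W|$.
We call $G$ \emph{$\rho$-rich} if every set of at least $N^{1-\rho}$ vertices has at most $N^{2/3}$ exceptional vertices.
Every graph with no large clique or independent set has a large rich induced subgraph (Lemma~\ref{lem:rich}).
For a set or tuple $Z$ of vertices, $d_Z(y)$ denotes the number of its entries that are adjacent to $y$.

\begin{theorem}\label{thm:mod}
For all $0<\rho\le1/10$, integers $q\ge3$ and $A\ge1$, there are $\beta>0$ and $s_0$ such that the following holds whenever $s\ge s_0$ is a power of two and $N$ is sufficiently large.
Let $G$ be a $\rho$-rich graph on a set $V$ of $N$ vertices, and let $\F\subseteq V^s$ with $|\F|\ge N^{s-A}$.
Then there are at most $N^{0.9}$ vertices $y$ for which a single residue class modulo $q$ contains $d_Z(y)$ for at least $(1-\beta)|\F|$ tuples $Z\in\F$.
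\end{theorem}

The restriction $q\ge3$ is necessary.
Join two vectors of $\mathbb F_2^{2m}$ when their symplectic product is $1$.
By Parseval's identity this graph is $\frac1{10}$-rich for large $m$.
Yet for each of the $N^{s-1}$ tuples $Z$ with sum zero, all the numbers $d_Z(y)$ are even.

The use of the polynomial Freiman--Ruzsa theorem on biased inner products, which underlies our proof of Theorem~\ref{thm:mod}, comes from work on approximate duality \cite{BLR,BDL}.
An approach to Problem~\ref{prob:EFS} through congruences was also considered by Ramos, Hulak and de Queiroz \cite{RHQ}.

\medskip

Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Theorem~\ref{thm:mod}, which is proved in Section~\ref{sec:mod}.
Section~\ref{sec:open} explains what is still missing for Problem~\ref{prob:EFS} and poses two questions.

\medskip

Logarithms are to base two, and $\Z_q=\Z/q\Z$.
We put $a(x,y)=1$ if $xy$ is an edge and $a(x,y)=0$ otherwise.
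For possibly overlapping sets $X$ and $Y$, let $e(X,Y)=\sum_{x\in X,y\in Y}a(x,y)$.
The integers $n$ and $N$ are always large in terms of all constants chosen before them, and $L=\log N$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Fix $K$ and an $n$-vertex graph $G$.
We may assume that $G$ has no clique or independent set of order at least $K\log n$.

We will sample a pool of $\Theta(\log n)$ vertices together with a much smaller set of vertices arranged in blocks.
Gallai's theorem selects a large part of the pool in which all degrees have the same parity.
We then replace the blocks, first to make these degrees congruent modulo a large constant, and then to make almost all of them equal.

\step{Passing to a rich and uniform subgraph.}
We use three known results.
The first is the case $m=\sqrt n$, $\alpha=1/2$ of \cite[Lemma~4.4]{KSSS}, with the constant halved.

\begin{lemma}[Kwan--Sah--Sauermann--Sawhney]\label{lem:rich}
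For every $K$ there is $\rho_0>0$ such that the following holds for large $n$.
Every $n$-vertex graph with no clique or independent set of order at least $K\log n$ has an induced subgraph on $N_0\ge\sqrt n$ vertices in which, for every set $W$ with $|W|\ge N_0^{1-\rho_0}$, at most $\sqrt{N_0}$ vertices $v$ satisfy $\min\{|W\cap N(v)|,|W\setminus N(v)|\}\le\rho_0|W|$.
\end{lemma}

\begin{lemma}[Conlon--Fox, {\cite[Lemma~5.2]{CF}}]\label{lem:uniform}
For every $\eta>0$ there is $\delta>0$ such that every graph on $N_0$ vertices has a set $V$ of at least $\delta N_0$ vertices and a number $p\in[0,1]$ satisfying
\begin{equation}\label{eq:uniform}
\big|e(X,Y)-p|X||Y|\big|\le\eta|V|^2\qquad\text{for all }X,Y\subseteq V.
\end{equation}
\end{lemma}

\begin{theorem}[Gallai; see {\cite[Problem~5.17]{Lov}}]\label{thm:Gallai}
The vertex set of every graph can be split into two parts, each inducing a subgraph with all degrees even.
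\end{theorem}

Put $\rho=\min\{\rho_0/2,1/10\}$.
Let $\eta>0$ be a constant, to be fixed in \eqref{eq:eta}.
Apply Lemmas~\ref{lem:rich} and~\ref{lem:uniform} in turn, and let $N=|V|$.
For large $n$ the graph $G[V]$ is $\rho$-rich and satisfies \eqref{eq:uniform}, and $\frac13\log n\le L\le\log n$.
Note that $\rho$ does not depend on $\eta$.
From now on we work inside $G[V]$.

\step{Values attained on a large family of tuples.}
The next lemma shows that a large family of tuples lets us move a typical degree in both directions.

\begin{lemma}\label{lem:range}
Let $A$ and $s$ be positive integers, let $f=3A+3$, and let $\F\subseteq V^s$ with $|\F|\ge N^{s-A}$.
For all but $2N^{1-\rho/2}$ vertices $y$, each of the inequalities $d_Z(y)>s-f$ and $d_Z(y)<f$ holds for at least $\frac12\rho^s|\F|$ tuples $Z\in\F$.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices for which the first inequality holds too rarely, and suppose that $|U|\ge N^{1-\rho/2}$.
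Given $Z=(z_1,\dots,z_s)$, define sets $U=W_0\supseteq\dots\supseteq W_s$ as follows.
If $z_i$ is exceptional for $W_{i-1}$, call $i$ \emph{bad} and put $W_i=W_{i-1}$.
Otherwise put $W_i=W_{i-1}\cap N(z_i)$.
All these sets have size at least $\rho^s|U|\ge N^{1-\rho}$, and $W_{i-1}$ depends only on $z_1,\dots,z_{i-1}$.
By richness, the number of tuples with at least $f$ bad indices is at most $2^sN^{s-f/3}\le|\F|/2$.

For every other $Z\in\F$, all vertices $y\in W_s$ have $d_Z(y)>s-f$.
Hence some $y\in U$ satisfies this inequality for at least $\frac12\rho^s|\F|$ tuples, a contradiction.
The second inequality is handled in the same way, using non-neighbors.
\end{proof}

We now fix the constants.
For an integer $s$, put $A=\lceil13K\log(s+1)\rceil+3$ and $f=3A+3$.
Since $f=O(\log s)$, we can choose $s\ge3$ so large that every binomial variable $\mathrm{Bin}(s,\pi)$ with $\rho\le\pi\le1-\rho$ lies in $[f,s-f]$ with probability at least $3/4$.
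Put
\[
Q=s!\qquad\text{and}\qquad A'=\lceil13K\log Q\rceil+3.
\]
Choose $\beta\in(0,1)$ and a power of two $s'>s$ for which Theorem~\ref{thm:mod} holds with $A'$ in place of $A$, for every divisor $q\ge3$ of $Q$.
Let $\kappa=\min\{\beta/Q,\rho^s/(2s+2)\}$.

Tuples of length $s$ are called \emph{short}, and tuples of length $s'$ are called \emph{long}.
The \emph{value} of a tuple $Z$ at a vertex $y$ is the integer $d_Z(y)$ if $Z$ is short, and the residue of $d_Z(y)$ modulo $Q$ if $Z$ is long.
A value is \emph{popular} for a family $\F$ at $y$ if at least $\kappa|\F|$ members of $\F$ take it at $y$.

A family of short tuples is \emph{large} if it has at least $N^{s-A}$ members, and a family of long tuples is \emph{large} if it has at least $N^{s'-A'}$ members.
We call $y$ \emph{flexible} for $\F$ in the following situations.
\begin{itemize}
\item $\F$ consists of short tuples, and it has a popular value below $f$ and a popular value above $s-f$ at $y$.
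\item $\F$ consists of long tuples, and the differences of its popular values at $y$ generate a subgroup of $\Z_Q$ containing $2$.
\end{itemize}

\begin{lemma}\label{lem:flex}
For every large family $\F$, all but at most $N^{1-\rho/3}$ vertices are flexible.
\end{lemma}

\begin{proof}
For short tuples this follows from Lemma~\ref{lem:range}, as there are $s+1$ possible values.
For long tuples, the differences of the popular values at $y$ generate $q\Z_Q$ for some divisor $q$ of $Q$.
If $y$ is not flexible, then $q\ge3$, and all but $Q\kappa|\F|\le\beta|\F|$ members of $\F$ have values in one class modulo $q$.
By Theorem~\ref{thm:mod}, there are at most $QN^{0.9}\le N^{1-\rho/3}$ such vertices.
\end{proof}

Finally, choose $\gamma>0$ so small that
\begin{equation}\label{eq:gamma}
Q^{\gamma L}\le N^{\rho/6}\qquad\text{and}\qquad\kappa^{\gamma L}\ge N^{-1}.
\end{equation}
Put $g=\lceil14K/\gamma\rceil$ and $\lambda=1/(3Kgs)$.
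All constants so far depend only on $K$, so we may now fix $\eta>0$ with
\begin{equation}\label{eq:eta}
4\sqrt\eta\,(14K)^3\Big(\frac{3s}{\lambda}\Big)^2\le\frac1{2K}.
\end{equation}

\step{The random sample.}
Let $m=\lceil4K\log n\rceil\le13KL$, and split $[m]$ into $g$ \emph{groups}, each of size at most $\gamma L$.
To each group we assign $Q2^Q$ \emph{long blocks}, each consisting of $s'$ new indices, and $b=\lfloor\lambda L\rfloor$ \emph{short blocks}, each consisting of $s$ new indices.
The blocks contain
\begin{equation}\label{eq:T}
gQ2^Qs'+gbs\le\frac{L}{2K}
\end{equation}
indices altogether.
Hence the total number $M$ of indices, including those in $[m]$, is at most $14KL$.

Choose uniformly at random $M$ disjoint subsets of $V$ of size $\lfloor N/M\rfloor$, one for each index, and call them \emph{parts}.
Then choose one vertex from each part, uniformly and independently.
This gives \emph{pool vertices} $y_1,\dots,y_m$ and a tuple $Z_j$ for each block $j$.
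The whole sample is a uniformly random sequence of $M$ distinct vertices.
It can therefore be coupled to agree, with probability $1-o(1)$, with a sequence of independent uniform vertices of $V$.

Let $\mathcal B_j$ be the product of the parts belonging to block $j$.
The \emph{profile} of $Z\in\mathcal B_j$ is the vector of its values at $y_1,\dots,y_m$.
For a vector $v$, let $\F_j(v)$ be the family of tuples in $\mathcal B_j$ with profile $v$.
Let $\F_j^i(v)\supseteq\F_j(v)$ be the family of tuples in $\mathcal B_j$ whose profile agrees with $v$ outside coordinate $i$.
Write $v_j^0$ for the profile of $Z_j$.
Put $(s_j,A_j)=(s,A)$ if block $j$ is short, and $(s_j,A_j)=(s',A')$ if it is long.

\begin{lemma}\label{lem:sample}
With positive probability, all of the following hold.
\begin{itemize}
\item[(a)] $|\F_j(v_j^0)|\ge N^{s_j-A_j+1}$ for every block $j$.
\item[(b)] Let $j$ be a block, let $i$ belong to its group, and let $v$ agree with $v_j^0$ outside this group.
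If $\F_j^i(v)$ is large, then $y_i$ is flexible for it.
\item[(c)] For each $i\in[m]$, at least $b/2$ short blocks $j$ assigned to the group of $i$ satisfy $f\le d_{Z_j}(y_i)\le s-f$.
\item[(d)] Every subset $X$ of the sample satisfies $\sum_{i=1}^m(d_X(y_i)-p|X|)^2\le4\sqrt\eta\,M^3$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Condition on the parts and the pool vertices.
There are at most $N^{A_j-3}$ profiles, so at most $N^{s_j-2}$ tuples of $\mathcal B_j$ lie in profile classes of size below $N^{s_j-A_j+1}$.
Since $Z_j$ is uniform on $\mathcal B_j$ and $|\mathcal B_j|\ge N^{s_j-1}$, the statement fails for a given $j$ with probability at most $1/N$.
There are $O(L)$ blocks.

(b) Fix $j$, $i$ and the entries of $v$ at the other members of the group.
By \eqref{eq:gamma} and $s+1\le Q$, there are $O(L^2N^{\rho/6})$ such choices.
For each choice, $\F_j^i(v)$ is determined by the parts, by $Z_j$, and by the pool vertices other than $y_i$.
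Given these, $y_i$ is uniform on its part.
By Lemma~\ref{lem:flex}, the probability of failure is $O(LN^{-\rho/3})$.
A union bound shows that (b) holds with probability $1-o(1)$.

For (c) and (d) we may assume that the sampled vertices are independent and uniform.

(c) With probability $1-o(1)$, no pool vertex is exceptional for $V$.
Given such pool vertices, each short block satisfies the inequalities for $y_i$ independently with probability at least $3/4$.
By the Chernoff bound, (c) then fails with probability at most $me^{-\Omega(b)}=o(1)$.

(d) Let $B$ be the symmetric $M\times M$ matrix with entries $a(x,x')-p$, where $x$ and $x'$ run through the sample.
By \eqref{eq:uniform}, independent uniform vertices $x,x'$ satisfy
\[
\big|\E\,u(x)(a(x,x')-p)u'(x')\big|\le4\eta\qquad\text{for all }u,u':V\to[-1,1].
\]
Expand $\operatorname{tr}B^4$ as a sum over closed walks of length four.
For a walk with four distinct indices, condition on two consecutive vertices and apply this inequality to the other two.
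We obtain $\E\operatorname{tr}B^4\le4\eta M^4+O(M^3)\le5\eta M^4$.
Thus $\operatorname{tr}B^4\le16\eta M^4$ with probability at least $11/16$.
In that case $\|B\mathbf 1_X\|^2\le(\operatorname{tr}B^4)^{1/2}|X|\le4\sqrt\eta\,M^3$ for every $X$.
\end{proof}

Fix an outcome as in Lemma~\ref{lem:sample}.
The rest of the argument is deterministic.

\step{Equalizing the parities.}
Let $T_0$ be the set of vertices in the tuples $Z_j$.
At least half of the pool vertices $y$ have the same parity of $d_{T_0}(y)$.
Applying Theorem~\ref{thm:Gallai} to them, we obtain a set $S$ of at least $m/4\ge K\log n$ pool vertices such that all the numbers $d_{S\cup T_0}(y)$, $y\in S$, have the same parity.
Let $d$ be an integer of this parity with
\begin{equation}\label{eq:d}
\big|d-p|S\cup T_0|\big|\le1.
\end{equation}

\step{Equalizing the degrees.}
For each block $j$ we maintain a vector $v_j$, initially equal to $v_j^0$.
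A \emph{move} at $(j,i)$, where $i$ lies in the group of $j$, replaces coordinate $i$ of $v_j$ by a popular value of $\F_j^i(v_j)$ at $y_i$.
We will make at most one move at each pair $(j,i)$.

After a move, the new family $\F_j(v_j)$ has at least $\kappa$ times as many members as the old $\F_j^i(v_j)$, and hence at least $\kappa$ times as many as the old $\F_j(v_j)$.
Each block undergoes at most $\gamma L$ moves.
By Lemma~\ref{lem:sample}(a) and \eqref{eq:gamma}, the family $\F_j(v_j)$ is therefore large at all times.
Lemma~\ref{lem:sample}(b) then shows that
\begin{equation}\label{eq:always}
\text{at all times, $y_i$ is flexible for $\F_j^i(v_j)$ whenever $i$ lies in the group of $j$.}
\end{equation}

We first use the long blocks.
Take the vertices $y_i\in S$ one at a time.
For a long block $j$ assigned to the group of $i$, let $D_j\subseteq\Z_Q$ be the set of changes in coordinate $i$ that a move at $(j,i)$ can produce.
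By \eqref{eq:always}, the subgroup generated by $D_j$ contains $2$, and hence contains the even number $d-d_{S\cup T_0}(y_i)$.

Among the $Q2^Q$ long blocks of the group, some $Q$ have the same set $D_j=D$.
Every element of the subgroup generated by $D$ is a sum of fewer than $Q$ elements of $D$, because a shortest such sum has distinct partial sums.
So we can make moves at these blocks whose changes add up to $d-d_{S\cup T_0}(y_i)$ in $\Z_Q$.
No other coordinate is affected.

When all of $S$ has been treated, replace each long tuple $Z_j$ by a member of the nonempty family $\F_j(v_j)$.
Let $T_1$ be the set obtained from $T_0$ in this way.
Its vertices are distinct and lie outside the pool, since they belong to different parts.
For every $y\in S$ we have
\begin{equation}\label{eq:modQ}
d_{S\cup T_1}(y)\equiv d\pmod Q\qquad\text{and}\qquad|d_{S\cup T_1}(y)-d_{S\cup T_0}(y)|\le gQ2^Qs'.
\end{equation}

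Next we use the short blocks.
Let
\[
S'=\Big\{y\in S:\ |d-d_{S\cup T_1}(y)|\le\frac b{2s}\Big\}.
\]
Take the vertices $y_i\in S'$ one at a time, and put $e=d-d_{S\cup T_1}(y_i)$.
Suppose that $e>0$; the case $e<0$ is symmetric, and nothing is needed if $e=0$.

Coordinate $i$ has not yet been changed in any short block.
By Lemma~\ref{lem:sample}(c) and \eqref{eq:always}, at least $b/2$ short blocks allow a move that increases this coordinate.
At least $b/(2s)$ of them allow an increase by the same amount $u\in\{1,\dots,s\}$.
Now $u$ divides $Q=s!$, and $Q$ divides $e$ by \eqref{eq:modQ}.
As $e/u\le b/(2s)$, we can make $e/u$ such moves, for a total change of exactly $e$.

When all of $S'$ has been treated, replace each short tuple $Z_j$ by a member of $\F_j(v_j)$.
Let $T_2$ be the set obtained from $T_1$, and let $H=G[S\cup T_2]$.
Then $H$ has at least $K\log n$ vertices, and every vertex of $S'$ has degree exactly $d$ in $H$.

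It remains to count the other vertices.
By \eqref{eq:d} and \eqref{eq:modQ}, every $y\in S\setminus S'$ satisfies
\[
\big|d_{S\cup T_0}(y)-p|S\cup T_0|\big|\ge\frac b{2s}-gQ2^Qs'-1\ge\frac{\lambda L}{3s}.
\]
So Lemma~\ref{lem:sample}(d) and \eqref{eq:eta} give $|S\setminus S'|\le L/(2K)$.
By \eqref{eq:T}, also $|T_2|\le L/(2K)$.
Thus at most $L/K\le\frac1K\log n$ vertices of $H$ have degree different from $d$, which proves Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem~\ref{thm:mod}}\label{sec:mod}
Fix $\rho$ and $q\ge3$, and let $G$ be a $\rho$-rich graph on a set $V$ of $N$ vertices.
Put $\eps=\rho/10\le1/100$ and $\omega=e^{2\pi\mathrm i/q}$.
Every group $\Gamma$ in this section is a finite abelian group with $q\Gamma=0$.
For a function $\mu$ on $\Gamma$, write $\|\mu\|^2=\sum_x\mu(x)^2$, and let $\mu^{*j}$ denote its $j$-fold convolution.
An \emph{affine map} is a homomorphism plus a constant.

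If Theorem~\ref{thm:mod} failed, then many rows of the adjacency matrix, restricted to suitable columns and read modulo $q$, would lie in a coset of a small subgroup.
We show that this cannot happen.
The reason is that a function with values in $\{0,1\}$ is far from equidistributed in $\Z_q$ when $q\ge3$.

\step{Finding a subgroup.}
Let $E(X)$ be the number of solutions of $x_1+x_2=x_3+x_4$ in a nonempty set $X\subseteq\Gamma$.
Suppose that $E(X)\ge|X|^3/\Lambda$, where $\Lambda\ge2$.
The Balog--Szemer\'edi--Gowers theorem (see \cite[Section~2.5]{TV}) gives $X'\subseteq X$ with $|X'|\ge\Lambda^{-O(1)}|X|$ and $|X'+X'|\le\Lambda^{O(1)}|X'|$.
The polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite{GGMT} states that a set $X'\subseteq\Gamma$ with $|X'+X'|\le D|X'|$ is covered by $(2D)^{O(q^3)}$ cosets of a subgroup of order at most $|X'|$.
Together they give the following.

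\begin{theorem}\label{thm:PFR}
There is $C=C(q)$ such that if $\Lambda\ge2$ and $E(X)\ge|X|^3/\Lambda$, then some coset of a subgroup of order at most $|X|$ contains at least $\Lambda^{-C}|X|$ elements of $X$.
\end{theorem}

The next lemma is a form of the flattening argument of Bourgain and Gamburd \cite{BG}.

\begin{lemma}\label{lem:flat}
For all $r\ge1$ and $\delta>0$ there is $h_0$ such that the following holds for every integer $h\ge h_0$ and all large $N$.
Let $W\subseteq V$ be nonempty and let $\phi:W\to\Gamma$.
Let $\mu$ be the distribution of $\phi(x)$ for a uniform $x\in W$, and let $\nu=\mu^{*2^h}$.
If $\|\nu\|^2\ge N^{-r}$, then there is a subgroup $H$ with $|H|\le N^\delta/\|\nu\|^2$ that has a coset of $\mu$-measure at least $N^{-\delta}$.
\end{lemma}

\begin{proof}
The numbers $\|\mu^{*2^i}\|^2$ for $0\le i\le h$ are nonincreasing and lie in $[N^{-r},1]$.
So for some $i<h$, the measure $\sigma=\mu^{*2^i}$ satisfies $\|\sigma*\sigma\|^2\ge N^{-r/h}\|\sigma\|^2$.
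The nonzero values of $\sigma$ are at least $N^{-2^h}$.
Hence we can write $\sigma=\sigma_1+\dots+\sigma_t$ with $t=O(L)$, where each $\sigma_k$ is the restriction of $\sigma$ to a set of the form $\{x:\alpha\le\sigma(x)<2\alpha\}$.

By Parseval's identity and the Cauchy--Schwarz inequality, $\|\sigma_k*\sigma_l\|^2\le\|\sigma_k*\sigma_k\|\,\|\sigma_l*\sigma_l\|$.
The triangle inequality now gives $\|\sigma*\sigma\|\le t^2\max_k\|\sigma_k*\sigma_k\|$.
So one of the level sets $X$, with parameter $\alpha$, satisfies
\[
\alpha^4E(X)\ge\frac{\|\sigma\|^2}{\Lambda},\qquad\text{where }\Lambda=16t^4N^{r/h}\le N^{2r/h}.
\]
We also have $\alpha|X|\le1$, $\alpha^2|X|\le\|\sigma\|^2$ and $E(X)\le|X|^3$.
Combining these inequalities gives
\[
\alpha|X|\ge\Lambda^{-1/2},\qquad|X|\le\frac{\Lambda}{\|\sigma\|^2}\le\frac{\Lambda}{\|\nu\|^2},\qquad E(X)\ge\frac{|X|^3}{\Lambda}.
\]
By Theorem~\ref{thm:PFR}, some coset of a subgroup $H$ with $|H|\le|X|$ has $\sigma$-measure at least $\Lambda^{-C-1}$.
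Convolution does not increase the largest measure of a coset of $H$, so some coset has $\mu$-measure at least $\Lambda^{-C-1}$.
It suffices to take $h_0\ge2(C+1)r/\delta$.
\end{proof}

We use this to find a large subset on which few affine functions are biased.

\begin{lemma}\label{lem:clean}
Fix $r\ge1$. Let $W\subseteq V$ be nonempty, and let $\phi:W\to\Gamma$ with $|\Gamma|\le N^r$.
Then there is $W'\subseteq W$ with $|W'|\ge N^{-\eps}|W|$ such that at most $qN^{\eps}$ functions $F:W'\to\Z_q$ of the form $F=\ell\circ\phi$, with $\ell$ affine, satisfy $|\E_{x\in W'}\,\omega^{F(x)}|\ge1/4$.
\end{lemma}

\begin{proof}
Let $k=\lceil r/\eps\rceil$.
For a nonempty $X\subseteq W$, let $H(X)$ be the subgroup generated by the differences of elements of $\phi(X)$.
Choose $W'$ to minimize $|H(X)|/|X|^k$, and write $H'=H(W')$.
Comparison with $X=W$ gives $|W'|\ge N^{-r/k}|W|\ge N^{-\eps}|W|$.
After translating $\phi$, we may assume that $\phi(W')\subseteq H'$.

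Let $\mu$ be the distribution of $\phi$ on $W'$.
Take $h=\lceil h_0\rceil$ from Lemma~\ref{lem:flat} with $\delta=\eps/(2k+2)$, and let $\nu=\mu^{*2^h}$.
Since $\|\nu\|^2\ge1/|H'|\ge N^{-r}$, the lemma gives a subgroup $H$ and a set $X\subseteq W'$ with $|X|\ge N^{-\delta}|W'|$ and $H(X)\subseteq H$.
By the choice of $W'$,
\[
|H'|\le N^{k\delta}|H|\le\frac{N^{\eps/2}}{\|\nu\|^2}.
\]
Summing over the characters $\chi$ of $H'$, Parseval's identity gives
\[
\sum_\chi\big|\E_{x\in W'}\,\chi(\phi(x))\big|^{2^{h+1}}=|H'|\,\|\nu\|^2\le N^{\eps/2}.
\]
Hence at most $4^{2^{h+1}}N^{\eps/2}\le N^\eps$ characters have an average of modulus at least $1/4$.
Each function $\ell\circ\phi$ on $W'$ is determined by a character of $H'$ and a constant in $\Z_q$.
\end{proof}

\step{Excluding low rank.}
Given $W\subseteq V$ and $\phi:W\to\Gamma$, call a vertex $y$ \emph{almost affine} for $(W,\phi)$ if there is an affine map $\ell:\Gamma\to\Z_q$ such that $a(x,y)=\ell(\phi(x))$ in $\Z_q$ for at least $(1-\eps)|W|$ vertices $x\in W$.
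The next lemma is the only place where $q\ge3$ is needed.

\begin{lemma}\label{lem:affine}
Fix $r\ge1$. If $|W|\ge N^{1-\eps}$ and $|\Gamma|\le N^r$, then at most $N^{0.8}$ vertices are almost affine for $(W,\phi)$.
\end{lemma}

\begin{proof}
Suppose that the set $U$ of almost affine vertices is larger.
For each $y\in U$, fix a suitable map $\ell_y$ and put $F_y=\ell_y\circ\phi$.
Apply Lemma~\ref{lem:clean} repeatedly to the part of $W$ not yet covered, until at least half of $W$ is covered.
This gives disjoint sets of size at least $N^{1-2\eps}/2$, each with the property in that lemma.

For each $y\in U$, the functions $F_y$ and $a(\cdot,y)$ disagree on at most a $2\eps$ proportion of the union of these sets.
By averaging and Markov's inequality, there is one set $W'$ on which, for at least half of the vertices $y\in U$, they disagree on at most a $4\eps$ proportion.
For such a vertex $y$, the function $F_y$ lies in $\{0,1\}$ on at least $(1-4\eps)|W'|$ vertices of $W'$.
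Since $q\ge3$,
\[
\big|\E_{x\in W'}\,\omega^{F_y(x)}\big|\ge(1-4\eps)\cos\frac\pi q-4\eps\ge\frac14.
\]

Consequently, at least $|U|/(2qN^\eps)>3N^{2/3}$ of these vertices have the same function $F_y$ on $W'$.
Among them, choose $y$ that is not exceptional for $W'$.
The sets $W'\cap N(y)$ and $W'\setminus N(y)$ have size at least $\rho|W'|\ge N^{1-\rho}$.
So we can choose among them a second vertex $y'$ that is exceptional for neither of these sets.
Then $a(\cdot,y)$ and $a(\cdot,y')$ differ on at least $\rho|W'|$ vertices of $W'$.
But they agree with a common function outside a set of at most $8\eps|W'|<\rho|W'|$ vertices, a contradiction.
\end{proof}

We now pass from polynomially many columns to logarithmically many, by a counting argument in the style of sample compression.
The \emph{trace} of a vertex $x$ on a sequence $y_1,\dots,y_t$ is the vector $(a(x,y_1),\dots,a(x,y_t))\in\Z_q^t$.

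\begin{lemma}\label{lem:rank}
Fix $r\ge1$, and let $t=\lceil20(r+1)L\log q\rceil$.
Every set $U$ of at least $N^{0.9}$ vertices contains a sequence $y_1,\dots,y_t$ such that no coset of a subgroup of $\Z_q^t$ of order at most $N^r$ contains the traces of at least $N^{1-\eps}$ vertices.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_t\in U$ independently and uniformly.
Suppose that the traces of a set $W_0$ of at least $N^{1-\eps}$ vertices lie in a coset of a subgroup $H$ with $|H|\le N^r$.

The $t$ coordinate maps $H\to\Z_q$ generate a group of order at most $|H|$.
Choosing generators greedily, each of which at least doubles the order, we see that this group is generated by the coordinates in a set $I$ with $|I|\le rL$.
Put $\phi(x)=(a(x,y_i))_{i\in I}\in\Z_q^I$.
Then for each $i\in[t]$ there is an affine map $\ell_i$ with
\begin{equation}\label{eq:linear}
a(x,y_i)=\ell_i(\phi(x))
\end{equation}
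for all $x\in W_0$.

Start with $W=V$ and $J=\emptyset$.
As long as there is an index $i$ for which \eqref{eq:linear} fails on more than $\eps|W|$ vertices of $W$, delete those vertices from $W$ and add $i$ to $J$.
Since $W$ always contains $W_0$, we have $(1-\eps)^{|J|}\ge N^{-\eps}$, and so $|J|\le L$.
When the process stops, $|W|\ge N^{1-\eps}$ and every $y_i$ is almost affine for $(W,\phi)$.

The final pair $(W,\phi)$ is determined by the sets $I$ and $J$, the maps $\ell_i$ with $i\in J$, and the vertices $y_i$ with $i\in I\cup J$.
There are at most $4^tq^{(rL+1)L}$ choices for the sets and the maps.
Fix one choice and expose these vertices.
If the resulting $W$ has at least $N^{1-\eps}$ elements, apply Lemma~\ref{lem:affine} with $r\log q$ in place of $r$.
Each remaining $y_i$ is then almost affine with probability at most $N^{-0.1}$, independently of the others.
Hence the probability that a set $W_0$ exists is at most
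\[
4^t\,q^{(rL+1)L}\,N^{-0.1(t-(r+1)L)}<1.\qedhere
\]
\end{proof}

\medskip

We can now finish the proof of Theorem~\ref{thm:mod}.
Let $t=O(L)$ be as in Lemma~\ref{lem:rank} with $r=A+3$.
Choose a constant $\beta>0$ so small that a Hamming ball of radius $2\beta t$ in $\Z_q^t$ has at most $N$ elements.
This is possible because such a ball has at most $(eq/2\beta)^{2\beta t}$ elements.
Let $h_0$ be given by Lemma~\ref{lem:flat} with parameters $A+2$ and $\eps$.
Put $s_0=2^{h_0+1}$, and write $s=2^{h+1}$ with $h\ge h_0$.

Suppose that more than $N^{0.9}$ vertices $y$ have a residue $c(y)$ such that $d_Z(y)\equiv c(y)\pmod q$ for at least $(1-\beta)|\F|$ tuples $Z\in\F$.
Choose $y_1,\dots,y_t$ among these vertices as in Lemma~\ref{lem:rank}.
Let $\mu$ be the distribution of the trace of a uniform vertex of $V$, and let $\nu=\mu^{*2^h}$.

The traces of the entries of a tuple $Z$ add up to $(d_Z(y_i))_{i\in[t]}$ modulo $q$.
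By Markov's inequality, for at least half of the tuples in $\F$ this vector lies within Hamming distance $2\beta t$ of $(c(y_i))_{i\in[t]}$.
So some $w\in\Z_q^t$ satisfies
\[
\|\nu\|^2\ge(\nu*\nu)(w)=\mu^{*s}(w)\ge\frac{|\F|}{2N\cdot N^s}\ge N^{-A-2},
\]
where the first inequality is the Cauchy--Schwarz inequality.
By Lemma~\ref{lem:flat}, the traces of at least $N^{1-\eps}$ vertices lie in a coset of a subgroup of order at most $N^{A+2+\eps}\le N^r$.
This contradicts the choice of $y_1,\dots,y_t$ and proves Theorem~\ref{thm:mod}.
\qed

\section{Discussion and open problems}\label{sec:open}
The following function interpolates between Theorem~\ref{thm:main} and Problem~\ref{prob:EFS}.

\begin{definition}
Let $F_t(n)$ be the largest $k$ such that every $n$-vertex graph has an induced subgraph on at least $k$ vertices in which all but at most $t$ vertices have the same degree.
\end{definition}

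Theorem~\ref{thm:main} says that $F_t(n)=\omega(\log n)$ for some $t=o(\log n)$.
Problem~\ref{prob:EFS} asks whether the same is true for $t=0$.

\subsection{On the exceptional vertices}
Our subgraph has two kinds of exceptional vertices.
Those in $S\setminus S'$ start with a degree too far from $d$ for the short blocks to correct.
Those in $T_2$ are the vertices used for the correction.
Replacing a block controls the degrees of the pool vertices, but not the degrees of the new vertices themselves.
Their parities seem to be the more serious difficulty, since Gallai's theorem is applied before the replacements are made, and applying it again would undo them.
A natural intermediate goal is the following.

\begin{conjecture}
For every $K$ there is $t$ such that $F_t(n)\ge K\log n$ for all sufficiently large $n$.
\end{conjecture}

\subsection{On the order of the subgraph}
Our argument treats $K$ as a constant.
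It needs Theorem~\ref{thm:mod} for a range of moduli that grows with $K$, and it uses Lemma~\ref{lem:uniform} with very small $\eta$.
The resulting improvement over $\log n$ therefore grows very slowly.
In contrast, the nearly regular subgraphs of \cite{AKS} have polynomial order.

\begin{problem}
Is there $c>0$ such that every sufficiently large $n$-vertex graph has an induced subgraph on at least $n^c$ vertices in which at least $99\%$ of the vertices have the same degree?
\end{problem}

\end{document}
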